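\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\e{{\mathbf e}}
\def\cA{{\mathscr A}}
\def\cD{{\mathscr D}}
\def\cL{{\mathscr L}}
\def\ol#1{\overline{#1}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\ord{\operatorname{ord}}
\def\dv{\operatorname{div}}
\def\Hom{\operatorname{Hom}}

\begin{document}
\title[A closed logarithmic formula for ${}_3F_2$]{A closed logarithmic formula for special values of ${}_3F_2$ and its prime factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asakura, Otsubo and Terasoma proved that $B(a,b)\,{}_3F_2\left({a,b,q\atop a+b,q+1};1\right)$ is a $\overline{\mathbb Q}$-linear combination of $1$ and logarithms of algebraic numbers when $a,b,q$ satisfy a Hodge condition. We give one closed formula valid for all such triples, including the exceptional ones. No algebraic cycle has to be known. We also determine the Galois conjugates and the prime factorization of the numbers under the logarithms.
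\end{abstract}

\section{Introduction}
Write $(\alpha)_n=\Gamma(\alpha+n)/\Gamma(\alpha)$, and let
\[
{}_3F_2\left({\alpha_1,\alpha_2,\alpha_3\atop\beta_1,\beta_2};x\right)
=\sum_{n\ge0}\frac{(\alpha_1)_n(\alpha_2)_n(\alpha_3)_n}{(\beta_1)_n(\beta_2)_n}\frac{x^n}{n!}
\]
be the hypergeometric series. Some of its values at $x=1$ are differences of digamma values, and a theorem of Gauss turns these into finite Fourier transforms of $\log(1-\zeta)$, with $\zeta$ running over roots of unity. Asakura, Otsubo and Terasoma found a larger class of logarithmic values. Below, $\{x\}$ is the fractional part and $B$ is the beta function.

\begin{thm}[Log formula, \cite{AOT}]\label{log}
Let $a,b,q\in\Q$ with $a,b,q,q-a,q-b,q-a-b\notin\Z$, and let $N$ be their least common denominator. Suppose that
\begin{equation}\label{cond}
\{kq\}+\{k(a-q)\}+\{k(b-q)\}+\{k(q-a-b)\}=2\quad\text{for all }k\in(\Z/N)^\times .
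\end{equation}
Then
\[
F(a,b,q):=\frac{B(a,b)}{q}\,{}_3F_2\left({a,b,q\atop a+b,q+1};1\right)\in\ol\Q+\ol\Q\log\ol\Q^\times .
\]
\end{thm}

Their proofs rest on the Lefschetz $(1,1)$ theorem and do not say which logarithms occur. To find them is \cite[Problem 5.1]{AOT}. The main theorem of Asakura and Yabu \cite[Theorem 3.4]{AY} does so provided that explicit generators of the N\'eron--Severi group of a certain surface are given. They obtain formulas for $(a,b)=(\frac16,\frac56)$.

In this paper we remove that proviso and solve the problem for every triple satisfying \eqref{cond}. The formula has the same shape as that of Gauss. With $\zeta=e^{2\pi i/N}$ it reads
\[
F(a,b,q)=r+c\sum_{j\in\Z/N}\zeta^j\log u(\zeta^j),\qquad
u(\xi)=\frac{P_{1,\xi}(1)}{P_{1,-\xi}(1)} .
\]
Here $r$ is an explicit rational number and $c$ is an explicit product of radicals. The polynomial $P_{1,\xi}$ is a truncation of an explicit finite determinant times an explicit exponential. The branches of the logarithms are specified too.

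We then describe the numbers $u(\xi)$ arithmetically. The Galois group permutes them by an explicit rule, and their valuations at all primes are given by a formula. In particular they are all units above $p$ if and only if $\nu_p(q)\le\nu_p(a)+\nu_p(b)$, where
\begin{equation}\label{nu}
\nu_p(x)=\begin{cases}0&\ord_px\ge0,\\ \frac1{p-1}-\ord_px&\ord_px<0.\end{cases}
\end{equation}
The determinants are large, so in a given case the arithmetic description is the practical tool. It reduces the proof of a proposed identity to a numerical check with an explicit tolerance.

The main idea is to replace the unknown divisor by a theta function of the Fermat curve, written as a determinant of block Toeplitz operators. Its Taylor coefficients are then explicit cyclotomic numbers.

\medskip

In \S\ref{prelim} we normalize the parameters and collect facts on beta integrals. In \S\ref{explicit} we prove the main result, Theorem \ref{main}; the proof does not use Theorem \ref{log}. The Galois action and the factorization are Theorems \ref{galois} and \ref{factor}. In \S\ref{example} we work out the exceptional case $(a,b,q)=(\frac17,\frac27,\frac12)$.

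\medskip

We close with remarks on earlier work. By Aoki \cite{Aoki}, the solutions of \eqref{cond} form four infinite families and finitely many exceptional characters. The latter make up $101$ Galois orbits \cite{T}. Terasoma \cite{T} gave explicit formulas for the four families, using the curves of Aoki and Shioda, and left the exceptional characters open.

Several of our tools come from elsewhere. The operator determinant is Widom's \cite{W}. Its relation to tau and theta functions is that of Segal--Wilson \cite{SW} and Cafasso \cite{Ca}, and Anderson \cite{An} used tau functions of Fermat quotients for another purpose. Iterated integrals on Fermat curves were expressed by ${}_3F_2(1)$ in \cite{O}. The link between such integrals and line bundles underlies quadratic Chabauty \cite{BD}, and \S\ref{arith} is close in spirit to the local height formulas of Betts and Dogra \cite{BeD}.

The necessity of \eqref{cond}, conjectured in \cite{AOT}, is a transcendence problem which we do not address.

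\section{Beta Integrals on the Fermat Curve}\label{prelim}
From now on $(a,b,q)$ and $N$ are as in Theorem \ref{log}, and $\ol\Q\subset\C$. Put $\e(x)=e^{2\pi ix}$, $\zeta=\e(1/N)$, $K=\Q(\zeta)$, $\Tr=\Tr_{K/\Q}$ and $U=(\Z/N)^\times$. For $\xi\in K$ and $k\in U$, let $\xi^{(k)}$ be the image of $\xi$ under $\zeta\mapsto\zeta^k$.

\subsection{Contiguous relations}
We have
\[
F(a,b,q)=\sum_{n\ge0}\frac{c_n}{q+n},\qquad c_n=\frac{\Gamma(a+n)\Gamma(b+n)}{\Gamma(a+b+n)\,n!}\sim\frac1n .
\]
This series is symmetric in $a,b$ and holomorphic for $a,b,q\in\C\setminus\Z$. Thomae's transformation (see \cite[\S2]{AOT}) gives
\begin{equation}\label{thomae}
F(a,b,q)=\sum_{n\ge0}\frac{(q+1-b)_n}{(q)_{n+1}(a+n)}\qquad(b>0).
\end{equation}
The following relations hold:
\begin{gather}
F(a,b,q)=\frac1{aq}+\frac{q+1-b}{q}F(a+1,b,q+1),\label{R1}\\
(q+1-a)(q+1-b)F(a,b,q+1)=q(q+1-a-b)F(a,b,q)+1.\label{R2}
\end{gather}
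The first comes from \eqref{thomae} and analytic continuation. For the second, sum the successive differences of $n(a+b+n-1)c_n/(q+n)$, a sequence which starts at $0$ and tends to $1$. Together with the symmetry, they show that shifting $(a,b,q)$ by an element of $\Z^3$ changes $F$ by an explicit invertible affine map over $\Q$. It is therefore enough to treat one triple in each class modulo $\Z^3$.

Applying \eqref{R1} alternately in $a$ and in $b$, we get $F=F_M+R_M$ with
\begin{equation}\label{fast}
F_M(a,b,q)=\sum_{n=0}^{M-1}\frac{(q+1-a)_n(q+1-b)_n}{(q)_{2n+1}}
\Big(\frac1{a+n}+\frac1{b+n}-\frac1{q+2n+1}\Big)
\end{equation}
and $R_M=(q+1-a)_M(q+1-b)_MF(a+M,b+M,q+2M)/(q)_{2M}$. Let $|a|,|q|<1$, $0<b<1$ and $M\ge2$. Then \eqref{thomae} and $\sum_n(x)_n/(y)_{n+1}=1/(y-x)$ give
\begin{equation}\label{error}
|R_M|\le\frac{|(q+1-a)_M(q+1-b)_M|}{|(q)_{2M}|\,(a+M)(b+M-1)},
\end{equation}
which tends to $0$ geometrically.

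\subsection{Normalized parameters}
For $k\in U$, let $(a_k,b_k,q_k)\equiv k(a,b,q)$ modulo $\Z^3$ be the triple with
\[
0<b_k<1,\qquad 0<b_k-q_k<1,\qquad 0<a_k+b_k-q_k<1 .
\]
Put $q_k'=q_k-a_k$. The numbers $a_k,q_k,q'_k$ are nonzero and lie in $(-1,1)$, and $(a_{-k},b_{-k},q_{-k})=(-a_k,1-b_k,-q_k)$. The sum $\{kq\}+\{k(b-q)\}$ is $b_k$ if $q_k>0$ and $b_k+1$ otherwise, and likewise with $q-a$ and $q_k'$. So \eqref{cond} says exactly that \emph{$q_k$ and $q_k'$ have the same sign for every $k$}. Put
\[
H=\{k\in U\mid q_k>0\},\qquad\text{so that }U=H\sqcup(-H).
\]
Finally set
\begin{equation}\label{rk}
G_k=F(a_k,b_k,q_k)-r_k,\qquad
r_k=\begin{cases}0&a_k>0,\\ 1/(a_kq_k)&a_k<0,\ k\notin H,\\ 1/(a_kq'_k)&a_k<0,\ k\in H.\end{cases}
\end{equation}

\subsection{Periods}\label{periods}
Put $t=s^N$. For $k\in U$ consider the Laurent series in $s$
\[
\beta_k=\sum_{n\ge0}\frac{(b_k)_n}{n!}\frac{t^{q_k+n}}{q_k+n},\qquad
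\beta'_k=\sum_{n\ge0}\frac{(b_k)_n}{n!}\frac{t^{q'_k+n}}{q'_k+n}.
\]
Their values at $s=1$ are $B_k=B(q_k,1-b_k)$ and $B'_k=B(q'_k,1-b_k)$. Euler's transformation gives
\begin{equation}\label{euler}
\beta_k=t^{q_k}(1-t)^{1-b_k}\sum_{n\ge0}\frac{(q_k+1-b_k)_n}{(q_k)_{n+1}}t^n .
\end{equation}
Put $\kappa_k=B_k/B'_k$, and define two elements of $K$ by
\[
\theta=i(\cot\pi q-\cot\pi b)=\frac{2(\e(q)-\e(b))}{(1-\e(q))(1-\e(b))},\qquad
\gamma=\frac{\cot\pi q-\cot\pi b}{\cot\pi(q-a)-\cot\pi b}.
\]
Note that $N\theta\in\Z[\zeta]$. By the reflection formula,
\begin{equation}\label{refl}
q_kB_kB_{-k}=\pi i\,\theta^{(k)},\qquad \kappa_k\kappa_{-k}=\frac{q'_k}{q_k}\gamma^{(k)} .
\end{equation}

Let $X$ be the projective Fermat curve $x^N+y^N=1$, with its action of $G=\mu_N^2$. Put
\[
\omega_k=Nx^{Nq_k-1}y^{-Nb_k}dx,\qquad\omega'_k=x^{-Na_k}\omega_k .
\]
Near $Q_0=(0,1)$ we identify $s$ with $x$, and these forms are $d\beta_k$ and $d\beta'_k$. They are holomorphic outside $x=0$ and have no residues. For $k\in H$ they are holomorphic everywhere.

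The $G$-translates of the lifted Pochhammer contour generate $H_1(X,\Z)$ (see Rohrlich's appendix to \cite{G}). So for each closed cycle there is $w\in(1-\e(q))(1-\e(b))\Z[\zeta]$ such that
\begin{equation}\label{per}
\oint\omega_k=w^{(k)}B_k\qquad\text{for all }k\in U.
\end{equation}
The same holds for $\omega'_k$, with $q-a$ and $B'_k$ in place of $q$ and $B_k$.

\subsection{The constants $\kappa_k$}
The $\kappa_k$ are algebraic by the theorem of Koblitz and Ogus \cite[Appendix]{D1}. We need a closed expression, and include a proof. Let $((x))=\{x\}-\frac12$ for $x\notin\Z$, and $((x))=0$ for $x\in\Z$. Put
\[
(x_1,x_2,x_3,x_4)=k(q,\ q-a-b,\ q-a,\ q-b),\qquad (m_1,m_2,m_3,m_4)=(1,1,-1,-1).
\]
Then $\kappa_k=\Gamma_k$ for $k\in H$ and $\kappa_k=(q'_k/q_k)\Gamma_k$ for $k\notin H$, where $\Gamma_k=\prod_j\Gamma(\{x_j\})^{m_j}$.

\begin{lem}\label{radical}
We have
\[
\Gamma_k=\prod_j|\sin\pi x_j|^{-m_j/2}\prod_{p\mid N}p^{-e_p},\qquad
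e_p=\sum_{n\ge1}p^{-n}\sum_jm_j((p^nx_j)).
\]
Each $e_p$ is rational, since the inner sum is eventually periodic in $n$.
\end{lem}
\begin{proof}
The function $L_d(z)=\sum_{n\ge1}n^{-z}\sum_jm_j\sin(2\pi dnx_j)$ is entire, and $L_d(1)=-\pi\sum_jm_j((dx_j))$. By \eqref{cond} this vanishes for $d$ prime to $N$. Kummer's Fourier series for $\log\Gamma$ therefore gives
\[
\log\Gamma_k=-\tfrac12\sum_jm_j\log|\sin\pi x_j|-L_1'(1)/\pi .
\]
For $z>1$ we have $-L_1'(z)=\sum_d\Lambda(d)d^{-z}L_d(z)$, with $\Lambda$ the von Mangoldt function. Let $z\to1$. The powers of a prime $p\mid N$ contribute $-\pi e_p\log p$. By Dirichlet's theorem the other $d$ contribute $|U|^{-1}\sum_{d\in U}L_d'(1)$, which is $0$ because $L_{-d}=-L_d$.
\end{proof}

\section{Closed Log Formula}\label{explicit}
\subsection{Toeplitz determinants}
Let $Y=Y(x)$ be the $N\times N$ matrix acting on a basis $(\epsilon_l)_{l\in\Z/N}$ by
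\[
Y\epsilon_l=(1-\zeta^lx)\epsilon_{l+1}.
\]
We use only two properties of $Y$. Its entries have degree at most $1$, and its characteristic polynomial is $y^N-(1-x^N)$.

Let $X_+,X_-\subset X$ be the sets $|x|\le\frac12$ and $\frac12\le|x|\le\infty$. Thus $X_+$ is a union of $N$ discs. Let $\cA$ be the algebra of functions holomorphic near $\partial X_+$. Write $f\in\cA$ as $\sum_{j=0}^{N-1}f^{[j]}(x)y^j$, and put
\[
\hat f=\sum_jf^{[j]}(x)Y^j=\sum_{n\in\Z}f_nx^n .
\]
The map $f\mapsto\hat f$ is a ring homomorphism. If $f$ is holomorphic on $X_+$, then $f_n=0$ for $n<0$. If $f$ is holomorphic on $X_-$, then the $x^jf^{[j]}$ and $Y/x$ are holomorphic for $\frac12\le|x|\le\infty$, so $f_n=0$ for $n>0$.

Let $T(f)=(f_{\mu-\nu})_{\mu,\nu\ge0}$ be the block Toeplitz operator on the Hardy space of the circle $|x|=\frac12$. Then
\begin{equation}\label{hankel}
T(fg)-T(f)T(g)=\Big(\sum_{l\ge1}f_{\mu+l}\,g_{-\nu-l}\Big)_{\mu,\nu\ge0}.
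\end{equation}
This operator is of trace class, and so is $T(e^f)-e^{T(f)}$ (see \cite{W,BS}). Taking traces in \eqref{hankel}, and diagonalizing $Y$ locally, we find
\[
\tr[T(g),T(f)]=\frac1{2\pi i}\oint\tr(\hat g\,d\hat f)=\frac1{2\pi i}\int_{\partial X_+}g\,df=:\langle f,g\rangle .
\]
This pairing is alternating and $G$-invariant. Define the Fredholm determinant
\[
E(f)=\det\big(T(e^f)T(e^{-f})\big).
\]

\begin{lem}\label{toep}
Let $f,f_+,f_-\in\cA$, and suppose that $e^{f_\pm}$ extends to an invertible holomorphic function on $X_\pm$. Then
\[
E(f+f_++f_-)=E(f)\exp\big(\langle f_+,f\rangle+\langle f,f_-\rangle+\langle f_+,f_-\rangle\big).
\]
\end{lem}
\begin{proof}
For invertible operators commuting modulo trace class, put $\{A,B\}=\det(ABA^{-1}B^{-1})$. This depends only on $A$ and $B$ modulo trace class. The formula of Pincus and Helton--Howe \cite{HH} states that $\{e^A,e^B\}=\exp\tr[A,B]$ when $[A,B]$ is of trace class. Hence $\{A,B\}=\exp\langle h,g\rangle$ if $A\equiv T(e^g)$ and $B\equiv T(e^h)$.

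After replacing $f$ by $zf$, both sides of the claim are entire in $z$. So we may assume that $S=T(e^f)$ is invertible. The operators $L=T(e^{f_-})$ and $R=T(e^{f_+})$ have inverses $T(e^{-f_-})$ and $T(e^{-f_+})$. By \eqref{hankel},
\begin{align*}
E(f+f_++f_-)&=\det\big(LSR\,L^{-1}T(e^{-f})R^{-1}\big)\\
&=E(f)\det(LSRL^{-1}S^{-1}R^{-1})=E(f)\{LS,R\}\{L,S\}.
\end{align*}
The last two factors are $\exp\langle f_+,f+f_-\rangle$ and $\exp\langle f,f_-\rangle$.
\end{proof}

\subsection{A theta function}
For $k\in H$ put $\phi_k=x^{-Nq_k}y^{Nb_k}$. For $v\in\C^H$ put $\phi_v=\sum_{k\in H}v_k\phi_k$. Let $K$ act on $\C^H$ by $(\eta v)_k=\eta^{(k)}v_k$, and define
\[
\Theta(v)=\prod_{j\in\Z/N}E(\phi_{\zeta^jv}).
\]
This function is entire, with $\Theta(0)=1$ and $\Theta(\zeta v)=\Theta(v)$. Explicitly, if
\[
\exp\Big(\sum_{k\in H}v_kx^{-Nq_k}Y(x)^{Nb_k}\Big)=\sum_{n\in\Z}g_n(v)x^n,
\]
then \eqref{hankel} gives
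\begin{equation}\label{theta}
\Theta(v)=\prod_{j\in\Z/N}\det\Big(\delta_{\mu\nu}I-\sum_{l\ge1}g_{\mu+l}(\zeta^jv)\,g_{-\nu-l}(-\zeta^jv)\Big)_{\mu,\nu\ge0}.
\end{equation}

\begin{prop}\label{quasi}
Let $\eta\in\Z[\zeta]$. Put $\lambda_k=\eta^{(k)}B_k$ for $k\in U$, and $\lambda=(\lambda_k)_{k\in H}$. Then
\[
\Theta(v+\lambda)=\Theta(v)\exp\Big(-N^3\sum_{k\in H}q_k\lambda_{-k}(2v_k+\lambda_k)\Big).
\]
\end{prop}
\begin{proof}
Put $\omega=\sum_{l\in U}q_l\lambda_{-l}\omega_l$. By \eqref{refl} and \eqref{per} its periods are of the form $\pi i\Tr(\ol\eta w\theta)$ with $w\theta\in2\Z[\zeta]$. They lie in $2\pi i\Z$, so $\exp\int\omega$ is an invertible holomorphic function on $X\setminus\{x=0\}$. As $\omega$ has no residues, this function has a logarithm $f_-$ on $X_+\setminus\{x=0\}$. For $k\in H$, the forms $q_{-k}\omega_{-k}$ and $d\phi_k$ have the same polar parts on $X_+$. Hence $f_+=\phi_\lambda-f_-$ is holomorphic on $X_+$.

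Write $l\sim k$ if $(b_l,q_l)=(b_k,q_k)$; equivalently, $G$ acts on $\omega_l$ and $\omega_k$ by the same character. The sum of the residues of $\phi_k\omega_l$ on $X_+$ is $N^2$ if $l\sim k$, and is $0$ otherwise by $G$-invariance. Similarly $\langle\phi_k,\phi_l\rangle=0$ for $k,l\in H$, since $-l\not\sim k$. Thus $\langle f_+,\phi_v\rangle=\langle\phi_v,f_-\rangle$ and $\langle f_+,f_-\rangle=\langle\phi_\lambda,f_-\rangle$. Lemma \ref{toep} now gives
\[
E(\phi_{v+\lambda})=E(\phi_v)\exp\Big(-N^2\sum_{k\in H}\sum_{l\sim k}q_k\lambda_{-l}(2v_k+\lambda_k)\Big).
\]
Replace $(v,\eta)$ by $(\zeta^jv,\zeta^j\eta)$. The term $(k,l)$ is multiplied by $\zeta^{j(k-l)}$, so only the terms $l=k$ survive in the product over $j$.
\end{proof}

\subsection{The polynomials $P_{\rho,\xi}$}
For a Laurent series put $\int^+\sum_nc_ns^{n-1}ds=\sum_{n>0}c_ns^n/n$. For $\rho,\xi\in\Z[\zeta]$ define
\[
v_k(s)=\rho^{(k)}\beta_k+\xi^{(k)}\kappa_k\beta'_k\qquad(k\in U).
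\]
For $k\in H$ we have $v_k(0)=0$, because $q_k$ and $q'_k$ are both positive. This is where \eqref{cond} enters. Define
\begin{equation}\label{P}
P_{\rho,\xi}(s)=\Theta\big((v_k(s))_{k\in H}\big)\,\exp\Big(2N^3\sum_{k\in H}q_k\int^+v_{-k}\,dv_k\Big).
\end{equation}

\begin{prop}\label{poly}
The series $P_{\rho,\xi}$ is a polynomial with constant term $1$ and degree at most
\[
D=N^4\Tr(\rho\ol\rho+\gamma\,\xi\ol\xi).
\]
With $\lambda_k=(\rho+\xi)^{(k)}B_k$, we have
\begin{equation}\label{P1}
P_{\rho,\xi}(1)=\exp\Big(N^3\sum_{k\in H}q_k\Big(2\int^+v_{-k}\,dv_k\Big|_{s=1}-\lambda_{-k}\lambda_k\Big)\Big).
\end{equation}
\end{prop}
\begin{proof}
Both factors of \eqref{P} are holomorphic on the plane slit along the rays $\zeta^j[1,\infty)$. Near $s=\zeta^j$ write $v_k=\lambda_k+\tilde v_k$, where $\lambda_k=\eta^{(k)}B_k$ and $\eta=\rho\,\e(jq)+\xi\,\e(j(q-a))$. Then $\tilde v_k$ is $(1-t)^{1-b_k}$ times a holomorphic function. The term $\lambda_{-k}\,d\tilde v_k$ of $v_{-k}\,dv_k$ cancels the nonconstant part of the factor in Proposition \ref{quasi}. So $P_{\rho,\xi}$ is a nonzero constant times
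\[
\Theta(\tilde v)\exp\Big(2N^3\sum_{k\in H}q_k\int_{\zeta^j}^s\tilde v_{-k}\,d\tilde v_k\Big).
\]
The forms $\tilde v_{-k}\,d\tilde v_k$ are holomorphic at $\zeta^j$, since $b_k+b_{-k}=1$. A turn around $\zeta^j$ multiplies $\tilde v$ by $\e(-b)\in K$, which leaves $\Theta(\tilde v)$ unchanged. Being bounded, $\Theta(\tilde v)$ is holomorphic at $\zeta^j$ as well. The two continuations of $P_{\rho,\xi}$ across each slit thus agree near its end point, and hence along all of it. So $P_{\rho,\xi}$ is entire. Letting $s\to1$ and using Proposition \ref{quasi} with $v=0$ gives \eqref{P1}.

All the $\omega_k,\omega'_k$ are holomorphic at $x=\infty$. So the $v_k$ and the primitives of $v_{-k}\,dv_k$ stay bounded as $s\to\infty$ in the slit plane. Since $a_k\notin\Z$, \eqref{refl} shows that the coefficient of $ds/s$ in $q_kv_{-k}\,dv_k$ is $-N(\rho\ol\rho+\gamma\xi\ol\xi)^{(k)}$. The operator $\int^+$ discards this term and finitely many terms whose primitives are bounded at infinity. Therefore
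\begin{equation}\label{growth}
\text{the exponential factor in \eqref{P} has absolute value }\asymp|s|^D\text{ as }s\to\infty.
\end{equation}
The first factor is bounded, so Liouville's theorem finishes the proof.
\end{proof}

It follows that \emph{$P_{\rho,\xi}$ is given by a finite expression}. The matrix $x^{-Nq_k}Y^{Nb_k}$ involves only powers $x^n$ with $|n|\le N$. So $g_n(v(s))=O(s^{|n|/N})$, and the $l$-th summand in the block $(\mu,\nu)$ of \eqref{theta} is $O(s^{(\mu+\nu+2l)/N})$. Hence one obtains $P_{\rho,\xi}$ by restricting \eqref{theta} to $\mu,\nu,l\le ND$ and dropping from \eqref{P} all powers of $s$ above the $D$-th. Its coefficients are polynomials over $K$ in the radicals $\kappa_k$ of Lemma \ref{radical}.

\subsection{Closed log formula}
For $\xi\in\Z[\zeta]$ define
\[
u(\xi)=\frac{P_{1,\xi}(1)}{P_{1,-\xi}(1)}\in\ol\Q^\times,\qquad
\cL(\xi)=-4N^3\sum_{k\in U}\xi^{(-k)}q_k\kappa_{-k}G_k .
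\]
Let $\cL_M(\xi)$ be the algebraic number obtained from $\cL(\xi)$ by putting the finite sum $F_M$ in place of $F$ in \eqref{rk}. Fix $M\ge2$ so that, for each triple $(a_k,b_k,q_k)$, the right side of \eqref{error} is less than $\pi/(4N^3\sum_{l\in U}|\kappa_l|)$. The number $\cL_M$ serves only to select a branch.

\begin{thm}[Closed log formula]\label{main}
Let $(a,b,q)$ be any triple as in Theorem \ref{log}. Then $u(\xi)=\exp\cL(\xi)$ for all $\xi\in\Z[\zeta]$. For every $k\in U$,
\begin{equation}\label{formula}
F(a_k,b_k,q_k)=r_k-\frac1{4N^4q_k\kappa_{-k}}\sum_{j\in\Z/N}\zeta^{jk}\log\frac{P_{1,\zeta^j}(1)}{P_{1,-\zeta^j}(1)},
\end{equation}
where the $j$-th logarithm is the unique one at distance less than $\pi$ from $\cL_M(\zeta^j)$.
\end{thm}
\begin{proof}
All integrals below are evaluated at $s=1$. Let $\delta_k=1$ if $a_k<0$, and $\delta_k=0$ otherwise. We have $d\beta'_{-k}=t^{a_k-q_k-1}(1-t)^{b_k-1}dt$. So \eqref{euler} and \eqref{thomae} give, for all $k\in U$,
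\[
\int^+\beta_k\,d\beta'_{-k}=F(a_k,b_k,q_k)-\frac{\delta_k}{a_kq_k}.
\]
The series $\beta_k\beta'_{-k}$ begins with $-t^{a_k}/(q_kq'_k)$, and its other exponents are positive. Hence
\[
\int^+\beta_k\,d\beta'_{-k}+\int^+\beta'_{-k}\,d\beta_k=B_kB'_{-k}+\frac{\delta_k}{q_kq'_k}.
\]
Since $\frac1{a_kq_k}+\frac1{q_kq_k'}=\frac1{a_kq'_k}$, we obtain for $k\in H$
\[
\int^+\beta_{-k}\,d\beta'_k=G_{-k},\qquad\int^+\beta'_{-k}\,d\beta_k=B_kB'_{-k}-G_k .
\]
By \eqref{refl}, the part of the exponent in \eqref{P1} that is odd in $\xi$, for $\rho=1$, is therefore
\[
N^3\sum_{k\in H}\Big(2q_k\xi^{(k)}\kappa_kG_{-k}-2q_k\xi^{(-k)}\kappa_{-k}G_k+\pi i\,\theta^{(k)}(\xi^{(-k)}-\xi^{(k)})\Big).
\]
This equals $\frac12\cL(\xi)+\pi iN^3\Tr(\ol\xi\theta)$. As $N\theta\in\Z[\zeta]$, we get $u(\xi)=\exp\cL(\xi)$. The choice of $M$ ensures $|\cL(\zeta^j)-\cL_M(\zeta^j)|<\pi$, so the $j$-th logarithm in \eqref{formula} is $\cL(\zeta^j)$. Fourier inversion on $\Z/N$ gives \eqref{formula}.
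\end{proof}

\begin{cor}
Under the hypotheses of Theorem \ref{log}, $F(a,b,q)$ is transcendental.
\end{cor}
\begin{proof}
By Baker's theorem \cite{Baker}, a nonzero $\ol\Q$-linear combination of logarithms of algebraic numbers is transcendental. So it suffices to show $G_k\ne0$. If $a_k>0$ or $q_k<0$, then by \eqref{thomae} $G_k$ is a series whose terms all have the sign of $q_k$. Otherwise \eqref{R1} and \eqref{R2} give $G_k=(q'_k-b_k)F(a_k+1,b_k,q_k)/q'_k$, which is negative.
\end{proof}

\section{Galois Action and Prime Factorization}\label{arith}
By Theorem \ref{main}, $u:\Z[\zeta]\to\ol\Q^\times$ is a homomorphism.

\subsection{Galois action}
For $\tau\in\operatorname{Gal}(\ol\Q/\Q)$ put $c_\tau=\tau(\kappa_1)/\kappa_1$. Deligne's theorem on gamma products satisfying \eqref{cond} \cite[Theorem 7.18]{D2} states that $\tau(\Gamma_1)/\Gamma_1$ lies in $K$, and that its conjugate by $\zeta\mapsto\zeta^k$ is $\tau(\Gamma_k)/\Gamma_k$. Thus $c_\tau\in K$ and $\tau(\kappa_k)=c_\tau^{(k)}\kappa_k$. By Lemma \ref{radical}, a power of $\kappa_1$ is a rational number times a product of integral powers of numbers $1-\zeta^j$. So $c_\tau$ is a unit.

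\begin{thm}\label{galois}
We have $\tau(u(\xi))=u(c_\tau\,\tau(\xi))$. In particular $u(\xi)\in K(\kappa_1)$.
\end{thm}
\begin{proof}
The series $\beta_k,\beta'_k$ have rational coefficients. Hence $\tau(P_{1,\xi})$ is the polynomial $P_{1,c_\tau\tau(\xi)}$ built from the matrix $\tau(Y)$. This matrix has the two properties required of $Y$, so Theorem \ref{main} applies to it. The value $\exp\cL$ does not depend on the matrix.
\end{proof}

\subsection{Measures on the Berkovich curve}
Fix a prime $p$ and an embedding $\ol\Q\to\C_p$. Normalize $\ord p=1$, and write $\nu=\nu_p$ as in \eqref{nu}.

Let $A$ be the quotient of $\C^H$ by the lattice of vectors $\lambda$ in Proposition \ref{quasi}. It is an abelian variety with complex multiplication by $\Z[\zeta]$. That proposition makes $\Theta$ a section of a symmetric line bundle $L$ with $\zeta^*L\cong L$. By \S\ref{periods}, integration of $(\omega_k)_{k\in H}$ and of $(\kappa_k\omega'_k)_{k\in H}$ from $Q_0$ defines morphisms $f,f':X\to A$. The points with $xy=0$ are joined by $G$-translates of the path $0\le x\le1$, so both morphisms send them to $0$. For $g=(\zeta^i,\zeta^j)\in G$ we have
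\[
f\circ g=\chi(g)f,\quad f'\circ g=\chi'(g)f',\qquad\chi(g)=\e(iq-jb),\quad\chi'(g)=\e(-ia)\chi(g).
\]
As $A$ has complex multiplication and $L$ is symmetric, $A,L,f,f'$ are defined over $\ol\Q$. Over $\C_p$ the pair $(A,L)$ has good reduction $(\bar A,\bar L)$, and this gives a model metric $\|\cdot\|$ on $L$.

Let $X^{\rm an}$ be the Berkovich curve over $\C_p$. A point $z$ of type $2$ has a residue curve $X_z$, with Jacobian $J_z$. Let $Z$ be the finite set of $z$ with $J_z\neq0$. A morphism $h:X\to A$ reduces to morphisms $h_z:X_z\to\bar A$. The curvature of $h^*L$ is the measure
\[
\mu_h=\sum_{z\in Z}\deg(h_z^*\bar L)\,\delta_z ,
\]
whose total mass is $\deg h^*L$. The coefficient of $\delta_z$ is a quadratic form in the homomorphism $J_z\to\bar A$ induced by $h_z$. We use the following form of the Poincar\'e--Lelong formula \cite{CL,Th}. If a rational function $\varphi$ and a rational section $e$ of $h^*L$ have disjoint divisors, then
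\begin{equation}\label{PL}
\int\log|\varphi|\,d\mu_h=\log|\varphi|(\dv e)-\log\|e\|(\dv\varphi).
\end{equation}

\begin{lem}\label{measure}
Let $h=\rho f+\xi f'$. Then $\mu_h$ has total mass $N^5\Tr(\rho\ol\rho+\gamma\xi\ol\xi)$, and
\[
N\ord P_{\rho,\xi}(1)=\int\ord\frac{x-1}{x}\,d\mu_h .
\]
\end{lem}
\begin{proof}
Consider the rational section $e=h^*\Theta/P_{\rho,\xi}(x)$. By \eqref{P} it has no zero or pole at $Q_0$, nor where $x\ne0,\infty$. Its divisor is invariant under $y\mapsto\zeta y$, because this map multiplies $h$ by $\e(-b)$. By \eqref{growth}, $\dv e$ is thus $D$ times the sum of the $N$ points at infinity. This gives the mass, and shows that a scalar multiple of $e$ is defined over $\ol\Q$.

In the fibre of $L$ at $0$, the value of $e$ is $\Theta(0)$ at each point with $x=0$, and $\Theta(0)/P_{\rho,\xi}(1)$ at $(1,0)$. The function $\varphi=x/(x-1)$ has simple zeros at the former points and a pole of order $N$ at the latter. It equals $1$ at infinity. Now apply \eqref{PL}.
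\end{proof}

Let $W$ be the $K$-vector space of $h\in\Hom(\prod_{z\in Z}J_z,\bar A)\otimes\Q$ with $h\circ g=\chi(g)h$ for all $g\in G$. For a prime $l\neq p$, semistable reduction shows that $\bigoplus_zV_lJ_z$ is a $G$-subquotient of the rational Tate module of the Jacobian of $X$. Each character of $G$ occurs there at most once. Passing to Tate modules gives $\dim_\Q W\le|U|$. The reduction of $f$ lies in $W$, and is nonzero since $\mu_f\ne0$. Hence
\begin{equation}\label{line}
W=K\cdot(f_z)_{z\in Z}.
\end{equation}
The next lemma reflects the stable reduction computed by Coleman and McCallum \cite{CM}. We give a proof that is uniform in $p$.

\begin{lem}\label{location}
The points $z$ with $f_z$ nonconstant form one $G$-orbit. On this orbit $\ord\frac{t-1}{t}=\nu(q)-\nu(b)$, where $t=x^N$. The same holds for $f'$, with $q-a$ in place of $q$.
\end{lem}
\begin{proof}
The space $W$ is a direct sum over the $G$-orbits in $Z$, so \eqref{line} gives the first claim. Put $\psi=\Gamma'/\Gamma$. By \eqref{euler} and the derivative of Gauss's summation formula, for $k\in H$,
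\[
q_k\int^+\beta_{-k}\,d\beta_k\Big|_{s=1}=-\sum_{n\ge1}\frac{(b_k-q_k)_n}{(1-q_k)_n\,n}=\psi(1-b_k)-\psi(1-q_k).
\]
With $\psi(1-x)-\psi(x)=\pi\cot\pi x$, formula \eqref{P1} becomes
\[
P_{1,0}(1)=\exp\Big(N^3\sum_{k\in U}\big(\psi(\{kb\})-\psi(\{kq\})\big)\Big).
\]
By the multiplication formula and M\"obius inversion, the mean of $\psi(\{kq\})$ over $U$ is $\psi(1)-\sum_l\nu_l(q)\log l$, summed over primes $l$. The same holds for $b$. Thus $\ord P_{1,0}(1)=N^3|U|(\nu(q)-\nu(b))$.

The measure $\mu_f$ is $G$-invariant, has mass $N^5|U|$, and is carried by one orbit. The $G$-average of $\ord\frac{x-1}x$ is $\frac1N\ord\frac{t-1}t$. So Lemma \ref{measure} gives the second claim. For $f'$, apply this to the triple $(-a,b,q-a)$. It satisfies the same hypotheses and exchanges the roles of $\omega_k$ and $\omega'_k$.
\end{proof}

\subsection{Prime factorization}
\begin{thm}\label{factor}
Put $\ell=\nu_p(q)-\nu_p(a)-\nu_p(b)$. If $\ell\le0$, then $\ord u(\xi)=0$ for all $\xi$. If $\ell>0$, then
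\[
\ord u(\xi)=4N^3\ell\,\Tr(\xi\varepsilon),
\]
where $\varepsilon\in K^\times$ satisfies $\varepsilon\ol\varepsilon=\gamma$ and is determined by
\begin{equation}\label{eps}
\varepsilon^{(k)}=\kappa_k\sum_{m\ge0}\frac{(a_k)_m(1-b_k)_m}{(q_k+1-b_k)_m\,m!}\qquad(k\in H),
\end{equation}
the series being summed in $\Q_p$.
\end{thm}
\begin{proof}
\textbf{Step 1} (Localization).
Put $m_\xi=\mu_{f+\xi f'}-\mu_{f-\xi f'}$. This measure is additive in $\xi$, is carried by the points where $f_z$ is nonconstant, and satisfies $g^*m_\xi=m_{\xi\chi'(g)/\chi(g)}$. Let $n>1$ be the denominator of $a$, and put $w=x^{N/n}$. The stabilizer of $w$ is $G_0=\ker(\chi'/\chi)$. Apply Lemma \ref{measure} and average over $G_0$ to get
\[
\ord u(\xi)=\frac n{N^2}\int\ord\frac{w-1}{w}\,dm_\xi .
\]

Let $r=0$ if $p\nmid n$, and $r=1/(p-1)$ if $p\mid n$. The function $\min(\ord(w-1),r)-\ord w$ is unchanged when $w$ is multiplied by a root of unity of order $n$ in the first case, or of order $p$ in the second. So its integral against $m_\xi$ is an additive function of $\xi$ which is invariant under a root of unity other than $1$. That integral is therefore zero.

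Let $\cD\subset X^{\rm an}$ be the set $\ord(w-1)>r$. Its $n$ translates under $G/G_0$ are disjoint, and their union is the set $\ord(t-1)>\nu(a)$. On $\cD$ we have $\ord t=0$ and $\ord(w-1)-r=\ord(t-1)-\nu(a)$. Subtracting the integral that vanishes, and using Lemma \ref{location}, we obtain
\begin{equation}\label{local}
\ord u(\xi)=\frac n{N^2}\int_\cD\big(\ord(t-1)-\nu(a)\big)\,dm_\xi=\frac{n\ell}{N^2}\,m_\xi(\cD).
\end{equation}
If $\ell\le0$, the orbit in Lemma \ref{location} does not meet $\cD$, and we are done.

\medskip
\noindent\textbf{Step 2} (The mass of $\cD$).
Let $\ell>0$. Then $\nu(q)=\nu(q-a)=\nu(q-b)$. By Lemma \ref{location}, the $G$-invariant measures $\mu_{\rho f}$ and $\mu_{\rho f'}$ are carried by the translates of $\cD$. Hence
\begin{equation}\label{mass}
\mu_{\rho f}(\cD)=\frac{N^5}n\Tr(\rho\ol\rho),\qquad\mu_{\rho f'}(\cD)=\frac{N^5}n\Tr(\gamma\rho\ol\rho).
\end{equation}
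Take $\chi(g)\chi'(g)^{-1}f'_z$ for $z\in g\cD$, and $0$ at the other points of $Z$. This defines an element of $W$. By \eqref{line} there is $\varepsilon\in K$ such that $f'_z=\varepsilon f_z$ on $J_z$ for all $z\in Z\cap\cD$. Then \eqref{mass} gives $\Tr(\varepsilon\ol\varepsilon\rho\ol\rho)=\Tr(\gamma\rho\ol\rho)$ for all $\rho$, so $\varepsilon\ol\varepsilon=\gamma$. Taking $\rho=1\pm\xi\varepsilon$ in the first quadratic form of \eqref{mass} gives $m_\xi(\cD)=4N^5\Tr(\xi\varepsilon)/n$. With \eqref{local}, this is the formula for $\ord u(\xi)$.

\medskip
\noindent\textbf{Step 3} (Proof of \eqref{eps}).
Choose an integer $d>0$ with $d\varepsilon\in\Z[\zeta]$, and put $h=d\cdot f'-(d\varepsilon)f$. Then $h_z$ is constant for every $z\in\cD$ of type $2$. So the reduction of $h$ sends each point of $\cD$ to a closed point of $\bar A$. Residue classes are open, so $h$ maps each connected component of $\cD$ into one residue class. Invariant differentials have analytic primitives there, given by the formal logarithm. Hence, for $k\in H$,
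\[
\kappa_k\omega'_k-\varepsilon^{(k)}\omega_k=d\Psi
\]
with $\Psi$ analytic on $\cD$. After projecting to an eigenspace of $G_0$, we may take $\Psi=x^{Nq_k}y^{N(1-b_k)}R(t)$ with $R$ analytic on the disc $\ord(t-1)>\nu(a)$.

For $\alpha\in\Q\setminus\Z$ we have $\ord\,(\alpha)_m/m\to\frac1{p-1}-\nu(\alpha)$. Since $\nu(q-b)-\nu(b)>\nu(a)$, the functional
\[
I\Big(\sum_mc_m(1-t)^m\Big)=\sum_mc_m\frac{(1-b_k)_m}{(q_k+1-b_k)_m}
\]
converges on all functions analytic on that disc. For $R=(1-t)^m$ we compute
\[
d\Psi/\omega_k=(q_k+1-b_k+m)(1-t)^{m+1}-(1-b_k+m)(1-t)^m,
\]
which $I$ kills. So $I(d\Psi/\omega_k)=0$ for every $R$. On $\cD$ we have $\omega'_k/\omega_k=\sum_m(a_k)_m(1-t)^m/m!$, and \eqref{eps} follows.
\end{proof}

For instance, let $(a,b)=(\frac16,\frac56)$ as in \cite{AY}. The $u(\xi)$ are algebraic units when $q$ has denominator $2$, $3$ or $4$. For denominator $5$, only primes above $5$ occur in them.

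\section{An Exceptional Example}\label{example}
Let $(a,b,q)=(\frac17,\frac27,\frac12)$, so that $N=14$. This corresponds to the exceptional character $(1,7,9,11)$ of the Fermat surface of degree $14$. For $k=1,\dots,6$ put $F^*_k=F(\{\frac k7\},\{\frac{2k}7\},\frac12)$, and
\[
(V_1,\dots,V_6)=\Big(7-\frac{15F^*_1}{28},\ -\frac{3F^*_2}{28},\ \frac{F^*_3}{14},\ \frac{5F^*_4}{28},\ -\frac{F^*_5}{14},\ \frac{F^*_6}{14}\Big).
\]
With $\left(\frac k7\right)$ the Legendre symbol, we show that
\begin{equation}\label{seven}
\begin{split}
V_k={}&2\sum_{j=1}^3\Big(\cos\frac{2\pi jk}7-\cos\frac{4\pi jk}7\Big)\log\Big(2\sin\frac{\pi j}7\Big)-\frac{\log2}2\\
&-\Big(\frac k7\Big)\sqrt7\arctan\sqrt7-\pi\,\frac{\cos(4\pi k/7)}{\sin(2\pi k/7)} .
\end{split}
\end{equation}
For example, $B(\frac27,\frac47)\,{}_3F_2\left({2/7,\,4/7,\,1/2\atop6/7,\,3/2};1\right)=-\frac{14}3V_2$.

\medskip
\noindent\textbf{Step 1} (The left side).
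Identify $U$ with $(\Z/7)^\times$. Put $\zeta_7=\e(1/7)$ and $\alpha=-2\cos(4\pi/7)$, which is a unit. The duplication formula gives $\Gamma(\frac1{14})\Gamma(\frac9{14})\Gamma(\frac{11}{14})=4\pi^{3/2}$. From this and the reflection formula we find $\gamma=1/(2\alpha^2)$ and
\[
(\alpha^{(k)}\kappa_k)_{k=1,\dots,6}=\big(\tfrac97,\ 1,\ -\tfrac12,\ -\tfrac17,\ \tfrac3{14},\ \tfrac12\big).
\]
By \eqref{R1} and \eqref{R2}, $V_k=-\alpha^{(k)}q_k\kappa_{-k}G_k$. Put $u_1(\eta)=u(\alpha\eta)$, and note $4N^3=10976$. Theorems \ref{main} and \ref{galois} give
\[
u_1(\eta)=\exp\Big(10976\sum_k\eta^{(-k)}V_k\Big)\in K,\qquad\tau(u_1(\eta))=u_1(\tau\eta).
\]

By Theorem \ref{factor}, $u_1(\eta)$ is a unit outside $2$. Put $\varpi=(1+\sqrt{-7})/2$, and take the $2$-adic valuation with $\ord\varpi=1$. Then $\ell=2$ and $\ord u_1(\eta)=10976\Tr(\eta\ol S)$, where $S=2\alpha\ol\varepsilon\in K$. We have $S\ol S=2$, and \eqref{eps} for $k=6$ reads
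\[
S=\sum_{m\ge0}\frac{(-1/7)_m(2/7)_m}{(11/14)_m\,m!}\in1+4\Z_2 .
\]
So $S$ lies in the decomposition field $\Q(\sqrt{-7})$. It is integral outside $2$ and $7$, because $\ord u_1(\eta)\in\Z$ for all $\eta$. With $S\ol S=2$ and $\ord S=0$, this forces $S=\pm\ol\varpi$. The congruence modulo $4$ gives $S=-\ol\varpi$. Thus $\ord u_1(\eta)=-10976\Tr(\eta\varpi)$.

\medskip
\noindent\textbf{Step 2} (The right side).
Let $V'_k$ be the right side of \eqref{seven}, and define $u_2(\eta)$ like $u_1(\eta)$ with $V'_k$ in place of $V_k$. The last term of \eqref{seven} contributes an element of $2\pi i\Z$ to the exponent. The others give
\[
u_2(\eta)=\varpi^{-10976\Tr(\eta\varpi)}\,\ol\varpi^{\,-10976\Tr(\eta\ol\varpi)}\prod_{j=1}^3(2-\zeta_7^j-\zeta_7^{-j})^{5488\,n_j},
\]
where $n_j=\Tr(\eta(\zeta_7^j+\zeta_7^{-j}-\zeta_7^{2j}-\zeta_7^{-2j}))$. The last product is a unit, since $\sum n_j=0$. Also $\tau(u_2(\eta))=u_2(\tau\eta)$. By Step 1, $u_1(\eta)/u_2(\eta)$ is a unit of $K$.

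\medskip
\noindent\textbf{Step 3} (Comparison).
Evaluate the $V_k$ by \eqref{fast} and \eqref{error} with $M=12$, and the $V'_k$ directly. Both lie within $2\cdot10^{-6}$ of
\[
-4.321617,\quad-1.068709,\quad0.433708,\quad3.062931,\quad-0.475548,\quad0.289793 .
\]
So $\Delta_j=10976\sum_k\zeta_7^{-jk}(V_k-V'_k)$ satisfies $|\Delta_j|<0.27<\log2$ for all $j$. The algebraic integers $e^{\Delta_j}-1=u_1(\zeta_7^j)/u_2(\zeta_7^j)-1$ are permuted by the Galois group and have absolute value less than $1$. Hence they vanish. Then $\Delta_j=0$ for all $j$, and so $V_k=V'_k$. This proves \eqref{seven}.

\end{document}
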